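\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,bm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand\bR{\mathbb R}
\newcommand\bT{\mathbb T}
\newcommand\cD{\mathcal D}
\newcommand\cO{\mathcal O}
\newcommand\cK{\mathcal K}
\newcommand\pa{\partial}

\title[Compressible MHD boundary layer]{A short proof of local well-posedness for the compressible MHD boundary layer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Huang, Liu and Yang on the local existence and uniqueness of classical solutions to the two-dimensional non-isentropic compressible MHD boundary layer system with a non-degenerate tangential magnetic field. With the magnetic stream function as normal coordinate, the system consists of three balance laws. They are symmetrized by the usual entropy variables of an ideal gas, and the perfectly conducting condition becomes a natural boundary condition. Existence then follows from one energy estimate for the tangential derivatives of Galerkin approximations, and uniqueness from the relative entropy identity.
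\end{abstract}

\maketitle

\section{Introduction and main result}

A planar magnetohydrodynamic (MHD) flow of an ideal gas along a wall develops a boundary layer when the viscosity, heat conductivity and magnetic diffusivity are small and of the same order. The leading profile of this layer, derived in \cite{HLY}, obeys
\begin{equation}\label{bl}
\left\{
\begin{aligned}
&\cD\rho+\rho\sigma=0,\\
&\rho\,\cD u_1+P_x=(h_1\pa_x+h_2\pa_y)h_1+\mu\pa_y^2u_1,\\
&c_V\rho\,\cD\theta+p\sigma=\kappa\pa_y^2\theta+\mu(\pa_yu_1)^2+\nu(\pa_yh_1)^2,\\
&\cD h_1+h_1\sigma=(h_1\pa_x+h_2\pa_y)u_1+\nu\pa_y^2h_1,\\
&\pa_xh_1+\pa_yh_2=0
\end{aligned}
\right.
\end{equation}
in $D_T:=[0,T]\times\Omega$, where $\Omega:=\bT\times\bR_+$, $\bR_+:=[0,\infty)$ and
\[
\cD:=\pa_t+u_1\pa_x+u_2\pa_y,\qquad \sigma:=\pa_xu_1+\pa_yu_2 .
\]
The unknowns are the velocity $(u_1,u_2)$, the temperature $\theta$ and the magnetic field $(h_1,h_2)$. The total pressure $P(t,x)$ is given, and it determines the gas pressure $p$ and the density $\rho$ through
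\begin{equation}\label{state}
p=R\rho\theta=P-\tfrac12h_1^2 .
\end{equation}
The constants $R,c_V,\mu,\kappa,\nu$ are positive. The wall is no-slip, perfectly conducting and held at a prescribed temperature, and the layer matches an outflow at infinity:
\begin{equation}\label{ibc}
\left\{
\begin{aligned}
&(u_1,u_2,\pa_yh_1,h_2)|_{y=0}=\mathbf 0,\qquad \theta|_{y=0}=\theta^*(t,x),\\
&\lim_{y\to\infty}(u_1,\theta,h_1)=(U,\Theta,H)(t,x),\\
&(u_1,\theta,h_1)|_{t=0}=(u_{1,0},\theta_0,h_{1,0})(x,y).
\end{aligned}
\right.
\end{equation}
The outflow $(U,\Theta,H,P)$ is the wall trace of an ideal MHD flow whose velocity and magnetic field are tangent to the wall. It therefore satisfies Bernoulli's law, cf.\ \cite[Remark 1.1]{HLY}: the triple $(u_1,\theta,h_1)=(U,\Theta,H)$, with suitable $u_2,h_2$ proportional to $y$, solves \eqref{bl}.

We recall some earlier work. In the absence of a magnetic field, the Sobolev theory of the Prandtl equations relies on monotonicity of the tangential velocity, cf.\ Oleinik-Samokhin \cite{OS}, Alexandre-Wang-Xu-Yang \cite{AWXY} and Masmoudi-Wong \cite{MW}. Without monotonicity the linearized problem can be ill-posed \cite{GD}. For compressible fluids, see Wang-Xie-Yang \cite{WXY} for monotone isentropic flow and Wang-Zhao \cite{WZ} for data in a Gevrey class.

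For incompressible MHD, Liu-Xie-Yang \cite{LXY} showed that a non-vanishing tangential magnetic field can replace monotonicity, and they introduced the magnetic stream function as a coordinate. Huang-Liu-Yang \cite{HLY} used this coordinate to solve \eqref{bl}--\eqref{ibc}. They symmetrize a non-divergence system for $(u_1,\theta,h_1^2/2)$ and run a Picard iteration in which all derivatives up to order $k\ge4$ are estimated. Much of the work goes into terms quadratic in the normal derivatives, and into boundary integrals which must cancel each other. Qin-Liu \cite{QL} adapted that iteration to magneto-micropolar fluids. For small data, Li-Xie \cite{LX} obtained a long lifespan for \eqref{bl}--\eqref{ibc} by combining an estimate for three tangential derivatives with a second estimate for the normally differentiated system; see Chen-Ren-Wang-Zhang \cite{CRWZ} for the incompressible case.

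Our purpose is to give a simpler proof of the main theorem of \cite{HLY}. We call the data \emph{smooth and compatible} if the outflow, $\theta^*$ and the initial data are $C^\infty$ and the following two conditions hold.
\begin{itemize}
\item[(C1)] The difference $(u_{1,0},\theta_0,h_{1,0})-(U,\Theta,H)|_{t=0}$ belongs to $H^{10}(\Omega)$ as a function of $x$ and $\eta=\int_0^yh_{1,0}(x,y')\,dy'$.
\item[(C2)] The time derivatives of order at most three at $t=0$, computed from the equations and the initial data, satisfy the correspondingly differentiated conditions at the wall.
\end{itemize}

\begin{thm}[{\cite[Theorem 1.1]{HLY}}]\label{main}
Let the data of \eqref{bl}--\eqref{ibc} be smooth and compatible, and suppose that for some $\delta>0$,
\begin{equation}\label{pos}
\theta^*,\ \theta_0,\ h_{1,0}\ge2\delta,\qquad \tfrac12h_{1,0}^2\le P(0,x)-2\delta .
\end{equation}
Then for some $T_*\in(0,T]$ the problem has exactly one classical solution in $D_{T_*}$ such that
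\begin{enumerate}
\item $\theta\ge\delta$, $h_1\ge\delta$ and $\frac12h_1^2\le P-\delta$;
\item $\pa_y^j(u_1,\theta,h_1)$, $j=0,1,2$, are continuous and bounded, while $\pa_t(u_1,\theta,h_1)$ and $\pa_x(u_1,\theta,h_1)$ are continuous, hence bounded on compact sets;
\item $(u_2,h_2)$ and $\pa_y(u_2,h_2)$ are continuous, hence bounded on compact sets.
\end{enumerate}
\end{thm}

\begin{remark}
The words ``smooth, compatible'' are not quantified in \cite[Theorem 1.1]{HLY}. In its proof they stand for the hypotheses of \cite[Corollary 2.1]{HLY}, namely (C1) with $H^{3k}$ and (C2) up to order $k$, for some $k\ge4$. Our conditions are thus slightly weaker. The $L^2$ bounds on higher normal derivatives, which are an intermediate step in \cite{HLY}, are neither needed nor derived here.
\end{remark}

\begin{remark}
The theorem is stated in \cite{HLY} for a solved form of \eqref{bl}. Let $\mathcal N$ and $\mathcal M$ be the right sides of $\eqref{bl}_3$ and $\eqref{bl}_4$. By \eqref{state}, equation $\eqref{bl}_1$ says that $\sigma=\cD\theta/\theta+(h_1\cD h_1-\cD P)/p$. Given $\eqref{bl}_3$ and $\eqref{bl}_4$, this is equivalent to
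\[
Q\sigma=(1-a)(h_1\mathcal M-\cD P)+a\mathcal N,\qquad a:=\frac R{c_V+R},\quad Q:=p+(1-a)h_1^2>0 .
\]
Inserting this value of $\sigma$ and solving for $\cD u_1,\cD\theta,\cD h_1$ gives \cite[(1.14)]{HLY}. The steps are reversible, so the two systems are equivalent.
\end{remark}

The proof rests on the observation that in the stream function coordinate the mass, momentum and total enthalpy per unit magnetic flux satisfy a closed system in divergence form. This system has no quadratic gradient terms, and $\pa_yh_1|_{y=0}=0$ says that the mass flux vanishes at the wall. Its weak formulation can be solved directly by Galerkin's method. Only tangential derivatives are applied to it, so there is no boundary integral to estimate, and no linear existence theory or iteration is needed.

The tools themselves are known. The coordinate is that of \cite{LXY,HLY}, and our tangential norms appear in \cite{LX}. Symmetrization by an entropy is due to Godunov \cite{G} and Friedrichs-Lax \cite{FL}; see Kawashima-Shizuta \cite{KS} for viscous systems, and Hughes-Franca-Mallet \cite{HFM} for Galerkin methods in entropy variables. The relative entropy method is due to Dafermos \cite{Da} and DiPerna \cite{Di}; see \cite{CT,C} for viscous and inhomogeneous systems. No result of these papers is assumed below.

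Section \ref{sec2} derives the balance laws and solves them. Section \ref{sec3} returns to the original variables and proves Theorem \ref{main}.

\section{Well-posedness of the system in entropy variables}\label{sec2}

We write $u=u_1$, $h=h_1$ and $c_p=c_V+R$. By (C1) and \eqref{pos}, the functions $\Theta$, $H$ and $P-H^2/2$ are positive at $t=0$. We decrease $T$ so that they are positive on $[0,T]\times\bT$.

\subsection{Transformation and symmetrization}

Call a triple $(u,\theta,h)$ \emph{admissible} if it has properties (1) and (2) of Theorem \ref{main} for some $\delta>0$. For such a triple, the mutually inverse substitutions
\begin{equation}\label{change}
\eta=\psi(t,x,y):=\int_0^yh(t,x,y')\,dy',\qquad y=\int_0^\eta\frac{d\eta'}{h(t,x,\eta')}
\end{equation}
are $C^1$ diffeomorphisms of $D_T$. Here a function keeps its name in both coordinate systems. Since $\pa_y=h\pa_\eta$, they give a bijection between admissible triples in $(t,x,y)$ and admissible triples in $(t,x,\eta)$. Put
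\[
m:=\rho/h,\qquad I:=\tfrac12u^2+c_p\theta,\qquad
\bm r_1:=(1,u,I)^T,\quad \bm r_2:=(0,1,u)^T,\quad \bm r_3:=(0,0,1)^T,
\]
and
\begin{align*}
\bm F_0&:=(m,\ mu,\ mI+h)^T, & \bm G&:=h\,(-\nu mh_\eta\bm r_1+\mu u_\eta\bm r_2+\kappa\theta_\eta\bm r_3),\\
\bm F_1&:=(mu,\ mu^2-h,\ muI)^T, & \bm f&:=(0,\ -P_x/h,\ P_t/h)^T.
\end{align*}

\begin{lemm}\label{lem-balance}
Let $(u,\theta,h)$ be admissible with $\pa_yh|_{y=0}=0$. It can be completed to a solution of \eqref{bl}, by functions $u_2,h_2$ which have property {\rm(3)} and vanish at $y=0$, if and only if
\begin{equation}\label{balance}
\pa_t\bm F_0+\pa_x\bm F_1=\pa_\eta\bm G+\bm f
\end{equation}
holds in the variables $(t,x,\eta)$. The completion is unique.
\end{lemm}

\begin{proof}
We start in the variables $(t,x,y)$. Equation $\eqref{bl}_5$ with $h_2|_{y=0}=0$ means that $h_2=-\pa_x\psi$. Then $\eqref{bl}_4$ reads $\pa_y(\cD\psi-\nu\pa_yh)=0$, and $\cD\psi-\nu\pa_yh=hu_2$ at $y=0$. So the last two equations of \eqref{bl}, with $(u_2,h_2)|_{y=0}=\mathbf 0$, are equivalent to
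\begin{equation}\label{normal}
h_2=-\pa_x\psi,\qquad u_2=(\nu\pa_yh-\pa_t\psi-u\pa_x\psi)/h .
\end{equation}
These functions have property (3), because $\pa_y\pa_t\psi=\pa_th$ and $\pa_y\pa_x\psi=\pa_xh$.

It remains to transform the first three equations. From now on derivatives are taken in $(t,x,\eta)$. By \eqref{normal}, the operator $h_1\pa_x+h_2\pa_y$ becomes $h\pa_x$, and
\[
\cD=\pa_t+u\pa_x+b\pa_\eta,\qquad b:=\nu hh_\eta .
\]
Equation $\eqref{bl}_4$ gives $\sigma=u_x+b_\eta-\cD h/h$. Hence $\eqref{bl}_1$, divided by $h$, is
\[
m_t+(mu)_x+(mb)_\eta=0,
\]
which is the first component of \eqref{balance}. When it holds, we have $p\sigma=R\rho\,\cD\theta+h\cD h-\cD P$ by \eqref{state}, and
\begin{equation}\label{mD}
m\,\cD g=(mg)_t+(mug)_x+(mbg)_\eta\qquad\text{for all }g\in C^1 .
\end{equation}
Equations $\eqref{bl}_2$ and $\eqref{bl}_3$, divided by $h$, then take the form
\begin{align*}
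m\,\cD u-h_x+P_x/h&=(\mu hu_\eta)_\eta,\\
c_pm\,\cD\theta+h_t+uh_x-(P_t+uP_x)/h&=(\kappa h\theta_\eta)_\eta+\mu hu_\eta^2 ,
\end{align*}
where the Joule term $\nu hh_\eta^2$ has cancelled against the term $bh_\eta$ of $\cD h$. Adding $u$ times the first equation to the second replaces the second by
\[
m\,\cD I+h_t-P_t/h=(\kappa h\theta_\eta+\mu huu_\eta)_\eta .
\]
By \eqref{mD} with $g=u$ and $g=I$, these are the other two components of \eqref{balance}.
\end{proof}

As unknowns we take the entropy variables of the gas,
\[
\bm v=(v_1,v_2,v_3)^T:=\Big(R\log p-c_p\log\theta-\frac{u^2}{2\theta},\ \frac u\theta,\ -\frac1\theta\Big)^T .
\]
One recovers $\theta$, $u$, $p$ and $h=\sqrt{2(P-p)}$ from $\bm v$ in this order. Thus $(t,x,u,\theta,h)\mapsto(t,x,\bm v)$ is a diffeomorphism from $\{\theta>0,\ 0<h<\sqrt{2P}\}$ onto
\[
\cO:=\Big\{(t,x,\bm v)\in[0,T]\times\bT\times\bR^3:\ v_3<0,\ \ v_1-c_p\log|v_3|+\frac{v_2^2}{2|v_3|}<R\log P(t,x)\Big\}.
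\]
The left side of the last inequality is convex in $\bm v$, so the sections of $\cO$ at fixed $(t,x)$ are convex. We regard $\bm F_0,\bm F_1,\bm f$ as smooth functions on $\cO$.

\begin{lemm}\label{lem-sym}
We have $\bm F_i=\nabla_{\bm v}\Phi_i$ with $\Phi_0=-h/\theta$ and $\Phi_1=-uh/\theta$. In particular the matrices $\bm A_i:=\nabla_{\bm v}\bm F_i$, $i=0,1$, are symmetric. Moreover $\bm A_0$ is positive definite, and $\bm G=\bm B\pa_\eta\bm v$ with a smooth positive definite matrix $\bm B$ on $\cO$.
\end{lemm}

\begin{proof}
Let $d$ be the differential at fixed $(t,x)$, so that $dp=-h\,dh$. Differentiating $\bm v$ and using $p=Rm\theta h$, we find
\begin{equation}\label{dual}
\bm r_1\cdot d\bm v=R\frac{dp}p=-\frac{dh}{m\theta},\qquad
\bm r_2\cdot d\bm v=\frac{du}\theta,\qquad
\bm r_3\cdot d\bm v=\frac{d\theta}{\theta^2}.
\end{equation}
Since $\bm F_0=m\bm r_1+h\bm r_3$ and $\bm F_1=u\bm F_0-h\bm r_2$, this gives $\bm F_i\cdot d\bm v=d\Phi_i$. It also gives $\bm G=\bm B\pa_\eta\bm v$ with
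\[
\bm B=h\theta\,\big(\nu m^2\,\bm r_1\bm r_1^T+\mu\,\bm r_2\bm r_2^T+\kappa\theta\,\bm r_3\bm r_3^T\big),
\]
which is positive definite because the $\bm r_j$ form a basis. Finally,
$d\bm F_0=\bm r_1\,dm+m\bm r_2\,du+\bm r_3(c_pm\,d\theta+dh)$. We use \eqref{dual}, and then $dm/m=d\rho/\rho-dh/h$ and $dh=-Rm\theta\,(d\rho/\rho+d\theta/\theta)$, to get
\begin{align*}
\theta\,d\bm F_0\cdot d\bm v
&=m(du)^2+\frac{c_pm}{\theta}(d\theta)^2+\Big(\frac{d\theta}\theta-\frac{dm}m\Big)dh\\
&=m(du)^2+\frac{c_Vm}{\theta}(d\theta)^2+\frac{(dh)^2}h+Rm\theta\Big(\frac{d\rho}\rho\Big)^2 .
\end{align*}
This quadratic form is positive definite, and hence so is $\bm A_0$.
\end{proof}

The first component of $\bm G$ is $-\nu\rho h_\eta$. The transformed problem is therefore
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&\pa_t\big[\bm F_0(t,x,\bm v)\big]+\pa_x\big[\bm F_1(t,x,\bm v)\big]=\pa_\eta(\bm B\pa_\eta\bm v)+\bm f,\\
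&v_2=0,\quad v_3=-1/\theta^*,\quad(\bm B\pa_\eta\bm v)_1=0\qquad\text{at }\eta=0,\\
&\bm v|_{t=0}=\bm v_0,\qquad \lim_{\eta\to\infty}\bm v=\bm v_\infty(t,x),
\end{aligned}
\right.
\end{equation}
where $\bm v_0$ and $\bm v_\infty$ are the entropy variables of the initial data and of the outflow. By Bernoulli's law and Lemma \ref{lem-balance}, $\bm v_\infty$ solves $\eqref{sys}_1$.

\subsection{Well-posedness result}

By a \emph{classical solution} of \eqref{sys} we mean one for which $(t,x,\bm v)$ stays in a compact subset of $\cO$, the derivatives $\pa_\eta\bm v,\pa_\eta^2\bm v$ are continuous and bounded, and $\bm v,\pa_t\bm v,\pa_x\bm v$ are continuous. Equivalently, $(u,\theta,h)$ is admissible.

Since $\bm A_0$ is invertible, $\eqref{sys}_1$ and $\bm v_0$ determine the formal Taylor series of $\bm v$ at $t=0$ recursively. We call $\bm v_0$ \emph{compatible} if this series satisfies $\eqref{sys}_2$ up to $O(t^4)$.

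\begin{thm}\label{thm-v}
Let $\bm v_0$ be smooth and compatible, let $(0,x,\bm v_0)$ range in a compact subset of $\cO$, and let $\bm v_0-\bm v_\infty|_{t=0}\in H^{10}(\Omega)$. Then for some $T_*\in(0,T]$ the problem \eqref{sys} has a classical solution in $D_{T_*}$ with $\pa_t\bm v$ and $\pa_x\bm v$ bounded. For each $T'\in(0,T_*]$, it is the only classical solution in $D_{T'}$.
\end{thm}

\subsection{Preliminaries}

Set $\bm w:=\bm v-\bm v_\infty$. By the chain rule,
\[
\pa_t[\bm F_0]+\pa_x[\bm F_1]-\bm f=\bm A_0\pa_t\bm w+\bm A_1\pa_x\bm w+\bm k(t,x,\bm v),
\]
where $\bm k$ is smooth on $\cO$ and vanishes at $\bm v=\bm v_\infty$. As the sections of $\cO$ are convex, $\bm k=\bm A_2\bm w$ with the smooth matrix $\bm A_2:=\int_0^1\nabla_{\bm v}\bm k(t,x,\bm v_\infty+s\bm w)\,ds$. Thus $\eqref{sys}_1$ is
\begin{equation}\label{weq}
\bm L(\bm w):=\bm A_0\pa_t\bm w+\bm A_1\pa_x\bm w+\bm A_2\bm w=\pa_\eta(\bm B\pa_\eta\bm w).
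\end{equation}
Here and below the matrices are evaluated at $(t,x,\bm v_\infty+\bm w)$.

As in \cite{HLY}, we absorb the data into a Taylor polynomial in time. Let $\bm w_0^j$ be the formal value of $\pa_t^j\bm w$ at $t=0$. Each use of \eqref{weq} costs two space derivatives, each term contains $\bm w$ or one of its derivatives as a factor, and $H^s(\Omega)$ is an algebra for $s\ge2$. Hence $\bm w_0^j\in H^{10-2j}(\Omega)$ for $j\le3$. With $\bm w^*:=(0,0,-1/\theta^*)^T-\bm v_\infty$, define
\[
\bar{\bm w}:=e^{-\eta}\bm w^*+\sum_{j=0}^3\frac{t^j}{j!}\big(\bm w_0^j-e^{-\eta}\pa_t^j\bm w^*|_{t=0}\big)\in C^\infty\big([0,T];H^4(\Omega)\big).
\]
This function is smooth, and $\pa_t^j\bar{\bm w}|_{t=0}=\bm w_0^j$ for $j\le3$. By compatibility, $\bm v_\infty+\bar{\bm w}$ satisfies the two Dirichlet conditions in \eqref{sys} exactly. Moreover, for $\bm w=\bar{\bm w}$ we have, locally uniformly in space,
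\begin{equation}\label{residual}
\bm L(\bm w)-\pa_\eta(\bm B\pa_\eta\bm w)=O(t^3),\qquad (\bm B\pa_\eta\bm w)_1|_{\eta=0}=O(t^4).
\end{equation}
Since $\pa_t\bar{\bm w}$ is bounded, we can fix $0<T_0\le\min\{1,T\}$, $\varepsilon>0$ and a compact set $\cK\subset\cO$ such that
\begin{equation}\label{K}
(t,x,\bm v_\infty+\bar{\bm w}+\bm\xi)\in\cK\qquad\text{in }D_{T_0},\text{ for all }\bm\xi\in\bR^3\text{ with }|\bm\xi|\le\varepsilon .
\end{equation}

Our norms involve only the tangential derivatives $\pa^\alpha=\pa_t^{\alpha_0}\pa_x^{\alpha_1}$. At a fixed time, put
\[
|g|_k^2(\eta):=\sum_{|\alpha|\le k}\int_\bT|\pa^\alpha g|^2\,dx,\qquad \|g\|_k^2:=\int_0^\infty|g|_k^2\,d\eta,
\]
and let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(\Omega)$. The one-dimensional Sobolev inequalities in $x$ and in $\eta$ read
\begin{equation}\label{sob}
\sup_x|\pa^\alpha g|\le C|g|_{|\alpha|+1},\qquad \sup_\eta|g|_k^2\le2\|g\|_k\|\pa_\eta g\|_k .
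\end{equation}

\begin{lemm}\label{lem-comm}
Let $A$ be a smooth function on $\cO$, evaluated at $(t,x,\bm v_\infty+\bm w)\in\cK$, where $\sup_\eta|\bm w|_2\le M$. Then $\pa_tA$ and $\pa_xA$ are bounded by a constant $C=C(A,\cK,\bm v_\infty,M)$, and
\[
\|\pa^\alpha(Ag)-A\,\pa^\alpha g\|_0\le C\big(1+\sup_\eta|\bm w|_3\big)\|g\|_2,\qquad|\alpha|\le3 .
\]
\end{lemm}

\begin{proof}
Fix $\eta$. By \eqref{sob}, $\pa_t\bm w$ and $\pa_x\bm w$ are bounded by $CM$, which gives the first assertion. In the chain rule for $\pa^\beta A$ with $|\beta|\le3$, each term contains at most one derivative of $\bm w$ of order two or more. Hence $|A|_3\le C(1+|\bm w|_3)$.

The commutator is a sum of terms $\pa^\beta A\,\pa^{\alpha-\beta}g$ with $\beta\ne0$. Estimate the first factor in $L^\infty(\bT)$ if $|\beta|\le2$, and the second one if $|\beta|=3$. In both cases \eqref{sob} bounds the $L^2(\bT)$ norm of the product by $C|A|_3|g|_2$. Now square and integrate in $\eta$.
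\end{proof}

\subsection{The Galerkin scheme}

Let $\mathcal V:=\{\bm\zeta\in H^1(\bR_+;\bR^3):\zeta_2(0)=\zeta_3(0)=0\}$. Choose smooth functions $\bm\zeta^1,\bm\zeta^2,\ldots\in\mathcal V$ with bounded supports whose span is dense in $\mathcal V$, and put
\[
X_n:=\operatorname{span}\big\{\bm\zeta^i(\eta)\cos lx,\ \bm\zeta^i(\eta)\sin lx:\ 1\le i\le n,\ 0\le l\le n\big\},
\]
where the period of $\bT$ is taken to be $2\pi$. Note that $\pa_xX_n\subset X_n$. We seek $\bm w=\bar{\bm w}+\bm z$, with $\bm z(t)\in X_n$ and $\bm z(0)=0$, such that
\begin{equation}\label{gal}
\langle\bm L(\bm w),\bm\varphi\rangle+\langle\bm B\pa_\eta\bm w,\pa_\eta\bm\varphi\rangle=0\qquad\text{for all }\bm\varphi\in X_n .
\end{equation}

\begin{prop}\label{prop}
There is $T_*\in(0,T_0]$, independent of $n$, such that \eqref{gal} has a smooth solution on $[0,T_*]$ with $\|\bm z\|_{L^\infty}\le\varepsilon/2$ and
\[
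Y(t):=\|\bm z(t)\|_3^2+\int_0^t\|\pa_\eta\bm z(s)\|_3^2\,ds\le1 .
\]
\end{prop}

\begin{proof}
Because $\bm A_0$ is positive definite and \eqref{K} holds, \eqref{gal} is an ordinary differential equation $\bm z'=\mathcal F_n(t,\bm z)$ in $X_n$, with $\mathcal F_n$ smooth for $t\le T_0$ and $\|\bm z\|_{L^\infty}<\varepsilon$. Let $\bm z$ be its maximal solution. An integration by parts in $\eta$ and \eqref{residual} give $\mathcal F_n(t,0)=O(t^3)$, since $\varphi_2=\varphi_3=0$ at $\eta=0$. Hence $\bm z=O(t^4)$, so $\pa^\alpha\bm z|_{t=0}=0$ for $|\alpha|\le3$ and $Y(0)=0$.

Consider an interval $[0,t_1]$ on which $\bm z$ exists and $Y\le1$. The constants below are independent of $n$ and $t_1$. Integration in time gives
\[
\|\pa_\eta\bm z(t)\|_2\le\int_0^t\|\pa_\eta\bm z(s)\|_3\,ds\le t^{1/2}.
\]
Therefore, by \eqref{sob},
\begin{equation}\label{low}
\begin{gathered}
\|\bm z(t)\|_{L^\infty}\le C_0t^{1/4},\qquad \|\bm w\|_3+\|\pa_\eta\bm w\|_2+\sup_\eta|\bm w|_2\le C,\\
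\sup_\eta|\bm w|_3\le C\big(1+\|\pa_\eta\bm z\|_3^{1/2}\big).
\end{gathered}
\end{equation}
For $|\alpha|\le3$ write
\[
\pa^\alpha\bm L(\bm w)=\bm A_0\pa_t\pa^\alpha\bm z+\bm A_1\pa_x\pa^\alpha\bm z+\bm R_\alpha,\qquad
\pa^\alpha(\bm B\pa_\eta\bm w)=\bm B\pa_\eta\pa^\alpha\bm z+\bm S_\alpha .
\]
The remainders contain $\bm A_0\pa_t\pa^\alpha\bar{\bm w}$, $\bm A_1\pa_x\pa^\alpha\bar{\bm w}$, $\bm A_2\pa^\alpha\bm w$ and $\bm B\pa_\eta\pa^\alpha\bar{\bm w}$, which are bounded in $L^2(\Omega)$. Their other terms are the commutators of Lemma \ref{lem-comm} with $g=\pa_t\bm w,\ \pa_x\bm w,\ \bm w,\ \pa_\eta\bm w$. In each case $\|g\|_2\le C$ by \eqref{low}, so
\[
\|\bm R_\alpha\|_0+\|\bm S_\alpha\|_0\le C\big(1+\|\pa_\eta\bm z\|_3^{1/2}\big).
\]

In \eqref{gal}, replace $\bm\varphi$ by $(-\pa_x)^{\alpha_1}\bm\varphi\in X_n$, integrate by parts in $x$, and differentiate $\alpha_0$ times in $t$. This gives
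\[
\langle\pa^\alpha\bm L(\bm w),\bm\varphi\rangle+\langle\pa^\alpha(\bm B\pa_\eta\bm w),\pa_\eta\bm\varphi\rangle=0\qquad\text{for all }\bm\varphi\in X_n .
\]
Take $\bm\varphi=\pa^\alpha\bm z(t)\in X_n$ and sum over $|\alpha|\le3$. The matrices $\bm A_0,\bm A_1$ are symmetric, $\pa_t\bm A_0+\pa_x\bm A_1$ is bounded by Lemma \ref{lem-comm}, and $\bm A_0,\bm B\ge c>0$ on $\cK$. Using $\|\bm z\|_3\le1$, we obtain
\begin{align*}
\frac12\frac d{dt}\sum_{|\alpha|\le3}\langle\bm A_0\pa^\alpha\bm z,\pa^\alpha\bm z\rangle+c\|\pa_\eta\bm z\|_3^2
&\le C\big(1+\|\pa_\eta\bm z\|_3^{1/2}\big)\big(1+\|\pa_\eta\bm z\|_3\big)\\
&\le C+\frac c2\|\pa_\eta\bm z\|_3^2 .
\end{align*}
Hence $Y(t)\le C_1t$ on $[0,t_1]$. Choose $T_*\le T_0$ with $C_1T_*\le1/2$ and $C_0T_*^{1/4}\le\varepsilon/2$. By continuity, $Y\le1/2$ and $\|\bm z\|_{L^\infty}\le\varepsilon/2$ for $t\le T_*$ as long as $\bm z$ exists. Thus $\bm z$ stays in a compact subset of the domain of $\mathcal F_n$, and it exists on all of $[0,T_*]$.
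\end{proof}

\subsection{Existence and uniqueness}

\begin{proof}[Proof of Theorem \ref{thm-v}]
\textbf{Step 1. Passage to the limit.}
Let $\Sigma:=(0,T_*)\times\bT$. By Proposition \ref{prop}, the solutions $\bm w^n$ of \eqref{gal}, viewed as functions of $\eta$, are bounded in $H^1(\bR_+;H^3(\Sigma))$. In particular they are bounded and equicontinuous with values in $H^3(\Sigma)$, which embeds compactly in $C^1(\overline\Sigma)$. By weak compactness and the Arzel\`a-Ascoli theorem, a subsequence converges to some $\bm w$ weakly in $H^1(\bR_+;H^3(\Sigma))$, and in $C^1(\overline\Sigma)$ locally uniformly in $\eta$.

Since $\bm w\in H^1(\bR_+;H^3(\Sigma))$, the functions $\bm w,\pa_t\bm w,\pa_x\bm w$ are continuous and bounded, and tend to zero uniformly as $\eta\to\infty$. So $\bm v:=\bm v_\infty+\bm w$ satisfies the initial, Dirichlet and far-field conditions, and $(t,x,\bm v)\in\cK$. Also, $\bm L:=\bm L(\bm w)$ is continuous and bounded, and both $\bm L$ and $\bm G=\bm B\pa_\eta\bm w$ belong to $L^2(\bR_+;C(\overline\Sigma))$.

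In \eqref{gal}, $\bm L(\bm w^n)$ and the matrix $\bm B$ converge locally uniformly, and $\pa_\eta\bm w^n$ converges weakly in $L^2$. Multiply by any $\chi\in C([0,T_*])$, integrate in $t$ and pass to the limit. We find that for $\bm\zeta=\bm\zeta^i$ the continuous function
\[
(t,x)\longmapsto\int_0^\infty(\bm L\cdot\bm\zeta+\bm G\cdot\bm\zeta')\,d\eta
\]
is orthogonal to all $\chi(t)\cos lx$ and $\chi(t)\sin lx$. It therefore vanishes on $\overline\Sigma$, and by density it does so for every $\bm\zeta\in\mathcal V$. This means that for each $(t,x)\in\overline\Sigma$,
\[
\bm G(t,x,\cdot)\in H^1(\bR_+),\qquad\pa_\eta\bm G=\bm L,\qquad G_1|_{\eta=0}=0 .
\]
Consequently
\[
\bm G(t,x,\eta)=\int_\eta^\infty e^{\eta-s}(\bm G-\bm L)(t,x,s)\,ds ,
\]
and the right side is bounded and continuous on $D_{T_*}$ because $\bm G-\bm L\in L^2(\bR_+;C(\overline\Sigma))$. It follows that $\pa_\eta\bm v=\bm B^{-1}\bm G$ is bounded and continuous. Then so is $\pa_\eta^2\bm v=\bm B^{-1}\bm L+\pa_\eta(\bm B^{-1})\bm G$. Thus $\bm v$ is a classical solution.

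\smallskip
\textbf{Step 2. Uniqueness.}
Let $\tilde{\bm v}$ be any classical solution in $D_{T'}$. We mark by a tilde the quantities evaluated at $\tilde{\bm v}$, and now write $\bm z:=\tilde{\bm v}-\bm v$. By convexity, the segments from $\bm v$ to $\tilde{\bm v}$ lie in a compact subset of $\cO$. No global bound on $\pa_t\tilde{\bm v}$ or $\pa_x\tilde{\bm v}$ is assumed, and the relative entropy avoids these derivatives. For $i=0,1$ define, suppressing the arguments $(t,x)$ of $\Phi_i,\bm F_i,\bm A_i$,
\begin{align*}
\Psi_i(t,x,\eta,\bm\xi)&:=\Phi_i(\bm v+\bm\xi)-\Phi_i(\bm v)-\bm F_i(\bm v)\cdot\bm\xi
=\int_0^1(1-s)\,\bm\xi\cdot\bm A_i(\bm v+s\bm\xi)\bm\xi\,ds,\\
\Lambda_i(t,x,\eta)&:=\bm z\cdot(\tilde{\bm F}_i-\bm F_i)-\Psi_i|_{\bm\xi=\bm z}
=\int_0^1s\,\bm z\cdot\bm A_i(\bm v+s\bm z)\bm z\,ds .
\end{align*}
Then $\Lambda_0\ge c|\bm z|^2$ and $\Lambda_0|_{t=0}=0$. Since $\nabla_{\bm\xi}\Psi_i|_{\bm\xi=\bm z}=\tilde{\bm F}_i-\bm F_i$, the chain rule and \eqref{sys} give
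\[
\pa_t\Lambda_0+\pa_x\Lambda_1
=\bm z\cdot\pa_\eta(\tilde{\bm G}-\bm G)+\bm z\cdot(\tilde{\bm f}-\bm f)-(\pa_t\Psi_0+\pa_x\Psi_1)|_{\bm\xi=\bm z},
\]
where $\Psi_i$ is differentiated at fixed $\bm\xi$. The last two terms are $O(|\bm z|^2)$, by the integral formula for $\Psi_i$ and the boundedness of $\pa_t\bm v$ and $\pa_x\bm v$. Integrating in $t$ and $x$ at fixed $\eta$, we get
\[
c\int_\bT|\bm z(t)|^2dx\le\int_0^t\!\!\int_\bT\Big(\bm z\cdot\pa_\eta(\tilde{\bm G}-\bm G)+C|\bm z|^2\Big)dx\,ds .
\]
All the integrands here are bounded, so we may multiply by $e^{-\eta}$, integrate over $\bR_+$, and integrate by parts in $\eta$. There is no boundary term, as $z_2=z_3=0$ and $\tilde G_1=G_1=0$ at $\eta=0$. Since $\pa_\eta\bm v$ is bounded, $\tilde{\bm G}-\bm G=\tilde{\bm B}\pa_\eta\bm z+O(|\bm z|)$. The positivity of $\tilde{\bm B}$ and Young's inequality then give $-(\pa_\eta\bm z-\bm z)\cdot(\tilde{\bm G}-\bm G)\le C|\bm z|^2$. Therefore
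\[
\int_\Omega e^{-\eta}|\bm z(t)|^2\,dx\,d\eta\le C\int_0^t\!\!\int_\Omega e^{-\eta}|\bm z(s)|^2\,dx\,d\eta\,ds ,
\]
and $\bm z=0$ by Gronwall's inequality.
\end{proof}

\section{Existence and uniqueness for the original problem}\label{sec3}

\begin{proof}[Proof of Theorem \ref{main}]
Express the initial data in terms of $x$ and $\eta=\int_0^yh_{1,0}\,dy'$, and let $\bm v_0$ be their entropy variables. By (C1) and \eqref{pos}, $(0,x,\bm v_0)$ ranges in a compact subset of $\cO$, and $\bm v_0-\bm v_\infty|_{t=0}\in H^{10}(\Omega)$. The substitutions of Section \ref{sec2} preserve $t$ and the wall, and the computation in Lemma \ref{lem-balance} applies equally to formal Taylor series in $t$: if $\pa_yh_1|_{y=0}=O(t^4)$, then \eqref{normal} and \eqref{balance} hold up to $O(t^4)$. So (C2), whether it is imposed in $(t,x,y)$ or in $(t,x,\eta)$, makes $\bm v_0$ compatible.

Theorem \ref{thm-v} now gives a classical solution of \eqref{sys}, that is, an admissible triple $(u,\theta,h)(t,x,\eta)$. Its time derivative is bounded, so by \eqref{pos} property (1) holds with the given $\delta$ once $T_*$ is decreased. Return to $(t,x,y)$ by the second formula in \eqref{change}, which preserves (1) and (2), and define $u_2,h_2$ by \eqref{normal}. By Lemma \ref{lem-balance} and $\eqref{sys}_2$, we obtain a solution of \eqref{bl} which has property (3) and satisfies the conditions at the wall. The far-field condition holds because $y$ and $\eta$ are comparable. The initial condition holds because at $t=0$ the substitution is the inverse of $\eta=\int_0^yh_{1,0}\,dy'$.

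Conversely, take any solution of \eqref{bl}--\eqref{ibc} in $D_{T_*}$ with properties (1)--(3). By Lemma \ref{lem-balance}, its own stream function transforms it into a classical solution of \eqref{sys} with the same data. By Theorem \ref{thm-v}, this is the solution $\bm v$ found above. Since $\bm v$ determines the change of variables through \eqref{change}, and then $u_2,h_2$ through \eqref{normal}, the two solutions of \eqref{bl}--\eqref{ibc} coincide.
\end{proof}

\end{document}
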